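# A short proof that linking, shadowing and s-limit shadowing coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Good, Oprocha and Puljiz, building on work of Coven–Kan–Yorke and Chen, proved that linking, shadowing and s-limit shadowing are equivalent for piecewise linear interval maps of constant slope $s>1$. For transitive maps these properties are also equivalent to limit shadowing. We give a short proof of the whole theorem from the definitions. The proof uses neither linearity nor equality of the slopes, so it applies to all continuous piecewise expanding interval maps.

## 1. Introduction

### Definitions and statement

Let $I$ be a nondegenerate compact interval and let $f\colon I\to I$ be continuous. Write $B(x,r)=\{y\in I:|y-x|\le r\}$, and write $|J|$ for the length of an interval $J$.

A finite or infinite sequence $(x_n)$ in $I$ is a *$\delta$-pseudo-orbit* if $|f(x_n)-x_{n+1}|\le\delta$ for all $n$. It is an *asymptotic pseudo-orbit* if these errors tend to $0$. A point $y$ *$\varepsilon$-shadows* the sequence if $|f^n(y)-x_n|\le\varepsilon$ for all $n$, and *asymptotically shadows* it if these distances tend to $0$. The map $f$ has

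- *shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\varepsilon$-shadowed by some point;
- *s-limit shadowing* if $\delta$ can be chosen so that, in addition, every asymptotic $\delta$-pseudo-orbit is both $\varepsilon$-shadowed and asymptotically shadowed by a single point;
- *limit shadowing* if every asymptotic pseudo-orbit is asymptotically shadowed by some point.

It is *transitive* if for all nonempty open $U,V\subset I$ there is $n\ge1$ with $f^n(U)\cap V\ne\emptyset$.

Call $f$ *piecewise expanding* if there are $s>1$ and a subdivision of $I$ into finitely many closed intervals, the *laps*, such that $f$ is alternately increasing and decreasing on successive laps and
$$|f(x)-f(y)|\ge s|x-y|\quad\text{whenever $x,y$ lie in the same lap.}$$
Let $C$ be the set of endpoints of laps. Its elements, the *critical points*, are the turning points of $f$ and the two endpoints of $I$. A piecewise linear map with slopes $\pm s$, $s>1$, is piecewise expanding, and $C$ is then the critical set used in [GOP].

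An *$\varepsilon$-link* of $c\in C$ is a pair $(z,m)$ with $z\in I$ and $m\ge1$ such that
$$f^m(z)\in C,\qquad |f^j(z)-f^j(c)|\le\varepsilon\quad(0\le j\le m).$$
The map has the *linking property* if every $c\in C$ has an $\varepsilon$-link for every $\varepsilon>0$. The definition in [GOP] asks that the target $f^m(z)$ be independent of $\varepsilon$. This is equivalent because $C$ is finite.

**Theorem.** *Let $f\colon I\to I$ be continuous and piecewise expanding, for example piecewise linear with constant slope $s>1$. The following are equivalent:*

1. *$f$ has s-limit shadowing;*
2. *$f$ has shadowing;*
3. *$f$ has the linking property.*

*These conditions imply the following one, and are equivalent to it if $f$ is transitive:*

4. *$f$ has limit shadowing.*

### Previous work

Coven, Kan and Yorke [CKY] characterised shadowing for tent maps. Chen [Ch] proved (2)⇔(3) for maps conjugate to maps of constant slope $s>1$. The full statement for constant slope is the main theorem of Good, Oprocha and Puljiz [GOP]. Their proof is the simplest I know of, and it obtains the central implication (3)⇒(1) in three stages.

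- A covering estimate is extracted from the proof of [Ch, Proposition 15]. It holds along the orbit of every point, within a uniformly bounded time, and involves the radii $\varepsilon$, $s\varepsilon$ and $s^2\varepsilon$.
- By [CKY, Lemma 2.4], this estimate gives shadowing.
- A multiscale construction of nested sets, with two further inductions, gives s-limit shadowing.

The implication (2)⇒(3) is quoted from Chen. The implication (4)⇒(2) is quoted from Kulczycki, Kwietniak and Oprocha [KKO, Theorem 7.3], a result later extended by Kawaguchi [Ka].

### What is new

The main simplification is in (3)⇒(1), where the uniform covering estimate is no longer needed. We follow the interval of positions that a shadowing orbit can occupy at time $n$. As long as this interval stays close to the pseudo-orbit, it is automatically long. If a long interval contains a critical point, its image covers the image of a whole neighbourhood of that point.

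A link therefore only has to carry *one point* from one critical point to the next, and the folds met on the way need no analysis. One induction with two cases gives shadowing. Concatenating its conclusion at smaller and smaller scales gives s-limit shadowing.

The other implications are also proved in full, so the proof of the Theorem quotes no result from the literature. The extension to non-constant slopes requires no extra work. Section 6 deduces the companion theorem of [GOP] on tent maps.

Several ideas are borrowed. Testing an inclusion only after applying $f$ goes back to [CKY], as does the one-sided picture along a critical orbit used in Section 4. Case 1 of Proposition 2 is the standard argument for ball expanding maps (see [BGO, Theorem 4.3]). Passing to smaller scales along the tail of a pseudo-orbit is also the strategy of [BGO] and [GOP]. The two facts in Section 5 are known.

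## 2. Preliminaries

From now on $f$ is piecewise expanding. Two facts follow directly from the definition.

**(E)** If $B(x,r)\cap C=\emptyset$, then $f(B(x,r))\supset B(f(x),sr)$. Indeed, since $C$ contains the endpoints of $I$, the whole interval $[x-r,x+r]$ lies in one lap.

**(F)** If $c\in C$ and $r$ is at most the length of the shortest lap, then $f(B(c,r))$ is an interval with $f(c)$ as an endpoint.

We also need the elementary fact that intervals cannot shrink much.

**Lemma 1.** *There is $L>0$, at most the length of the shortest lap, such that*
$$|f^n(J)|\ge\min\{|J|/2,\,L\}$$
*for every closed interval $J\subset I$ and every $n\ge0$.*

*Proof.* Fix $k$ with $s^k\ge2$. The finite set $\bigcup_{0\le i<k}f^{-i}(C)$ cuts $I$ into closed pieces. On each piece, $f^i$ multiplies distances by at least $s^i$ for $0\le i\le k$. Let $L$ be the length of the shortest piece, and put $\mu(J)=\min\{|J|/2,L\}$.

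An interval $J$ either contains a piece or is covered by two pieces. Hence $|f^i(J)|\ge s^i\mu(J)$ for $0\le i\le k$, and in particular $\mu(f^k(J))\ge\mu(J)$. For $n=qk+i$ with $0\le i<k$, we get $|f^n(J)|\ge\mu(f^{qk}(J))\ge\mu(J)$. ∎

Given a sequence $(x_n)$ and $\varepsilon>0$, define the *reachable intervals*
$$R_0=B(x_0,\varepsilon),\qquad R_{n+1}=f(R_n)\cap B(x_{n+1},\varepsilon).\tag{R}$$
Each $R_n$ is a closed interval, possibly degenerate or empty, and
$$R_n=\{f^n(y): y\ \text{$\varepsilon$-shadows}\ x_0,\dots,x_n\}.$$

## 3. Linking implies s-limit shadowing

**Proposition 2.** *Suppose $f$ has the linking property. For every $\varepsilon>0$ there is $\delta=\delta(\varepsilon)\in(0,\varepsilon/2]$ such that, for every infinite $\delta$-pseudo-orbit $(x_n)$,*
$$f(B(x_n,\delta))\subset f(R_n)\quad\text{for infinitely many }n.$$

*Proof.* Decreasing $\varepsilon$ only shrinks the sets $R_n$, so assume $\varepsilon\le L/2$. Choose $r\in(0,\varepsilon/4]$ with $|f(B(c,3r))|\le\varepsilon/4$ for all $c\in C$. Fix an $r$-link $(z_c,m_c)$ of each $c\in C$.

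By continuity there is $\gamma\in(0,r]$ such that, for each $c\in C$, every $\gamma$-pseudo-orbit starting in $B(c,\gamma)$ stays within $r$ of the orbit of $c$ up to time $m_c$. Put $\delta=\min\{1,s-1\}\,\gamma$.

Let $(x_n)$ be a $\delta$-pseudo-orbit. Call a time $n$ *good* if

- **(a)** $R_j$ meets $B(x_j,\varepsilon/2)$ for all $j\le n$, and
- **(b)** $f(B(x_n,\gamma))\subset f(R_n)$.

Time $0$ is good, and $\delta\le\gamma$. So it suffices to show that every good time is followed by a later one. We use the following observation.

> **Claim.** If (a) holds at time $n$, and $c\in C\cap B(x_n,\varepsilon)$ satisfies $f(c)\in f(R_n)$, then $f(B(c,3r))\subset f(R_n)$.

To prove the Claim, let $j\in\{1,\dots,n\}$ be the last time at which $R_j\ne f(R_{j-1})$, or let $j=0$ if there is none. Then $|R_j|\ge\varepsilon/2$. This is clear for $j=0$. For $j>0$ it holds because the interval $f(R_{j-1})$ contains both a point of $B(x_j,\varepsilon/2)$ and a point outside $B(x_j,\varepsilon)$. Since $f(R_n)=f^{n-j+1}(R_j)$, Lemma 1 gives
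$$|f(R_n)|\ge\varepsilon/4\ge|f(B(c,3r))|.$$
Both $R_n$ and $B(c,3r)$ lie in $B(c,L)$. By (F), their images are intervals with endpoint $f(c)$ that lie on the same side of it. The longer contains the shorter, which proves the Claim.

Now let $n$ be good.

*Case 1: $B(x_n,\gamma)$ contains no critical point.* By (b) and (E),
$$f(R_n)\supset B(f(x_n),s\gamma)\supset B(x_{n+1},\gamma).$$
Thus $R_{n+1}\supset B(x_{n+1},\gamma)$, and $n+1$ is good.

*Case 2: $B(x_n,\gamma)$ contains a critical point $c$.* Write $(z,m)=(z_c,m_c)$. By (b) we have $f(c)\in f(R_n)$, so the Claim gives $f(z)\in f(R_n)$. By the choice of $\gamma$,
$$|f^j(z)-x_{n+j}|\le2r\le\varepsilon/2\qquad(0\le j\le m).$$
It follows from (R) that $f^j(z)\in R_{n+j}$ for $1\le j\le m$. Hence (a) holds at time $n+m$, and $R_{n+m}$ contains the critical point $c'=f^m(z)$. Since $|c'-x_{n+m}|\le2r$, the Claim gives
$$f(R_{n+m})\supset f(B(c',3r))\supset f(B(x_{n+m},\gamma)).$$
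So $n+m$ is good. ∎

**Proof of (3)⇒(1).** Given $\varepsilon>0$, put $\varepsilon_0=\varepsilon$ and $\varepsilon_{k+1}=\delta(\varepsilon_k)$, so that $\varepsilon_k\downarrow0$. Let $(x_n)$ be an $\varepsilon_1$-pseudo-orbit. By Proposition 2, $R_n\ne\emptyset$ for arbitrarily large $n$. Thus every initial segment is $\varepsilon$-shadowed, and by compactness so is the whole sequence.

Suppose that $(x_n)$ is also asymptotic. We choose $0=n_0<n_1<\cdots$ so that the tail $(x_n)_{n\ge n_k}$ is an $\varepsilon_{k+1}$-pseudo-orbit. Given $n_k$, apply Proposition 2 to this tail with accuracy $\varepsilon_k$. Let $n_{k+1}>n_k$ be one of the times it provides (in the original indexing), so late that the next tail is an $\varepsilon_{k+2}$-pseudo-orbit.

Put $D_k=f(B(x_{n_k},\varepsilon_k))$. By the choice of $n_{k+1}$, every point of $D_{k+1}$ equals $f^{n_{k+1}-n_k+1}(v)$ for some $v$ that $\varepsilon_k$-shadows $x_{n_k},\dots,x_{n_{k+1}}$. Taking $u=f(v)$, we obtain:

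> Every point of $D_{k+1}$ equals $f^{n_{k+1}-n_k}(u)$ for some $u\in D_k$ that $\varepsilon_k$-shadows $x_{n_k+1},\dots,x_{n_{k+1}}$.

Start from any point of $D_N$. Pull it back in this way to $D_0$, and then one more step to a point $y_N\in B(x_0,\varepsilon)$. Then
$$|f^n(y_N)-x_n|\le\varepsilon_k\qquad(n_k<n\le n_{k+1},\ \ k<N).$$
A limit point of $(y_N)$ lies in $B(x_0,\varepsilon)$ and satisfies these inequalities for all $k$. It therefore both $\varepsilon$-shadows and asymptotically shadows $(x_n)$. ∎

The implication (1)⇒(2) holds by definition.

## 4. Shadowing implies linking

**Proof of (2)⇒(3).** Suppose that $f$ has shadowing but some $c\in C$ has no $\varepsilon$-link. Write $c_n=f^n(c)$. Then $c_n\notin C$ for $n\ge1$, since otherwise $(c,n)$ would be a link. Decreasing $\varepsilon$, assume $\varepsilon\le L$. If the orbit of $c$ is finite, assume also that $B(c_n,\varepsilon)\cap C=\emptyset$ for all $n\ge1$.

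Let $R_n$ be the reachable intervals of the sequence $(c_n)$. The absence of an $\varepsilon$-link says exactly that $R_n\cap C=\emptyset$ for $n\ge1$. So each of these intervals lies in a lap. Using (F) for $n=1$, and then monotonicity and expansion, we get by induction
$$R_n=[c_n,c_n+\varepsilon]\quad\text{or}\quad R_n=[c_n-\varepsilon,c_n]\qquad(n\ge1).$$

Choose $\delta\in(0,\varepsilon/2]$ such that every $\delta$-pseudo-orbit is $\varepsilon/2$-shadowed. For $q\ge1$ and $u\in B(c_q,\delta)\setminus R_q$, consider the $\delta$-pseudo-orbit
$$c_0,\dots,c_{q-1},\ u,\ f(u),\ f^2(u),\dots$$
Let $y$ $\varepsilon/2$-shadow it, and put $w=f^q(y)$. Then $y$ $\varepsilon$-shadows $c_0,\dots,c_q$, so $w\in R_q$. In particular $w\ne u$, and $c_q$ lies in the closed interval between $u$ and $w$. Moreover,
$$|f^j(u)-f^j(w)|\le\varepsilon\qquad(j\ge0).\tag{$*$}$$
We now choose $q$ and $u$ so that $f^j(u)$ and $f^j(w)$ lie in a common lap for every $j$. Their distance is then at least $s^j|u-w|$, contradicting $(*)$.

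*The orbit of $c$ is finite.* Take $q=1$ and any $u\in B(c_1,\delta)\setminus R_1$. Such a point exists because $c_1$ is interior to $I$. Suppose $c_{1+j}$ lies between $f^j(u)$ and $f^j(w)$, as it does for $j=0$. By $(*)$, both points lie in $B(c_{1+j},\varepsilon)$, which is contained in a lap. By monotonicity $c_{2+j}$ lies between their images, and the induction continues.

*The orbit of $c$ is infinite.* The points $c_n$ are distinct, and infinitely many $R_n$ extend in the same direction from $c_n$. By symmetry, say this is to the right. Two of these indices $p,q\ge1$ satisfy $0<c_q-c_p\le\delta$; it does not matter which index is larger. Take $u=c_p$. Then $c_p<c_q\le w\le c_p+\varepsilon$, so $w\in R_p$. By $(*)$ and (R), $f^j(w)\in R_{p+j}$ for all $j$. This interval lies in a lap and also contains $c_{p+j}=f^j(u)$. ∎

## 5. Limit shadowing

The two remaining implications are known general facts: see [BGO, Theorem 3.7] and [KKO, Theorem 7.3]. We include proofs for completeness. The second is the usual concatenation argument, as in [Ka, Lemma 2.1].

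**Proof of (1)⇒(4).** Let $\delta$ be given by s-limit shadowing for $\varepsilon=1$. Let $(x_n)$ be an asymptotic pseudo-orbit, and let $\Omega$ be its set of subsequential limits. If $x_{n_i}\to p$, then any subsequential limit of $(x_{n_i-1})$ is a preimage of $p$. Hence $\Omega\subset f(\Omega)$.

Fix $p\in\Omega$. Choose $N\ge1$ such that $|x_N-p|\le\delta$ and $(x_n)_{n\ge N}$ is a $\delta$-pseudo-orbit, and choose $v$ with $f^N(v)=p$. Then
$$v,\ f(v),\dots,f^{N-1}(v),\ x_N,\ x_{N+1},\dots$$
is an asymptotic $\delta$-pseudo-orbit. Some point asymptotically shadows it, and hence also $(x_n)$. ∎

**Proof of (4)⇒(2) for transitive $f$.** Suppose shadowing fails. By compactness, there is $\varepsilon>0$ such that for every $k\ge1$ some finite $1/k$-pseudo-orbit $P_k$ is not $\varepsilon$-shadowed by any point. Transitivity gives an orbit segment $Q_k$ such that $P_kQ_kP_{k+1}$ is a $1/k$-pseudo-orbit.

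The concatenation $P_1Q_1P_2Q_2\cdots$ is an asymptotic pseudo-orbit, so some point asymptotically shadows it. For large $k$, an iterate of that point $\varepsilon$-shadows $P_k$, a contradiction. ∎

This completes the proof of the Theorem.

## 6. Tent maps

Let $T(x)=s\min\{x,1-x\}$ on $[0,1]$, where $\sqrt2<s\le2$. Put $c=1/2$ and $c_j=T^j(c)$, and let $K=[c_2,c_1]$ be the core. We use the textbook fact that $T(K)=K$ and $T|_K$ is transitive [BB, Remark 3.4.17].

**Corollary** ([GOP])**.** *Shadowing, s-limit shadowing and limit shadowing of $T$, and the same three properties of $T|_K$, are all equivalent.*

*Proof.* For $s=2$ we have $K=[0,1]$, and the Theorem applies directly. Let $s<2$, so that $0<c_2<c<c_1<1$. By the Theorem, applied to $T$ and to $T|_K$, two implications remain.

*Limit shadowing passes from $T$ to $T|_K$.* Let $y$ asymptotically shadow an asymptotic pseudo-orbit in $K$. Since $0\notin K$, we have $y\in(0,1)$, and so $T(y)\in(0,c_1]$. Points of $(0,c_2)$ are multiplied by $s$ until they enter $K$, so $T^n(y)\in K$ for some $n$. As $T(K)=K$, some $y'\in K$ satisfies $T^n(y')=T^n(y)$. This point also asymptotically shadows the sequence.

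*Linking passes from $T|_K$ to $T$.* The critical points $0$ and $1$ map to $0$, so they have links. It remains to treat $c$. Let $g\colon K\to[c,c_1]$ be the inverse of $T|_{[c,c_1]}$. It is a contraction with $g(c_2)=c_1$ and $g(c_1)=c$.

Let $(z,m)$ be an $\varepsilon$-link of $c_2$ for $T|_K$. The orbit of $g^2(z)$ stays within $\varepsilon$ of the orbit of $c$ up to time $m+2$, when it lies in $\{c,c_1,c_2\}$. In $K$, the only preimage of $c_2$ is $c_1$, and the only preimage of $c_1$ is $c$. So this orbit visits $c$ at one of the times $m$, $m+1$, $m+2$. This gives an $\varepsilon$-link of $c$ for $T$. ∎
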